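\documentclass[aps,prl,preprint,showpacs]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Pp}{\mathrm{P}}
\newcommand{\erfc}{\operatorname{erfc}}
\begin{document}

\title{Information Flow on a Network: What False Nearest Neighbors Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dimension that the method of false nearest neighbors assigns to a
record of $N$ traffic samples is calculated rigorously. For every
ergodic signal of finite variance, observed with Gaussian or similar
noise of any strength, the fraction of false neighbors follows an
explicit limit curve and the reported dimension grows as
$2\ln N/\ln\ln N$. For the standard Gaussian models of traffic,
self-similar ones included, this dimension is found to within one unit,
and to that accuracy it is the same for all networks.
\end{abstract}

\pacs{89.20.-a, 89.70.+c, 05.45.Tp}
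\maketitle

The traffic on a network is produced by many hosts, programs and
protocols at once. A monitor sees little of this activity. It usually
records one quantity taken from the packet headers, such as the number
of ACK flags in each successive time bin. For simulation and for
intrusion detection one would like to learn from such a record how many
variables are needed to describe the flow.

Gudkov and Johnson \cite{gj} studied this question by the method of
false nearest neighbors (FNN). They obtained a dimension of 10--12. The
value was the same, within about one unit, for all the header fields and
networks they tried, and they concluded that at most 12 parameters
describe the flow.

In this letter we determine what the standard FNN algorithm returns on a
long noisy record. We prove that the answer is indeed insensitive to the
network, and we give a formula for it. The formula shows that the common
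value is fixed by the length of the record and by the tolerances of the
algorithm. It is therefore not a number of degrees of freedom.

The algorithm is due to Kennel, Brown and Abarbanel \cite{kba}. The
closest rigorous work is that of \'Spiewak \cite{sp}. For a noise-free
smooth system on a compact manifold $\mathcal M$, with an invariant
measure whose correlations decay faster than any power, a typical
observable and a large tolerance, he shows that the output lies between
the Hausdorff dimension of the measure and $\dim\mathcal M+1$. He
explicitly leaves noisy series untreated. It is known from numerical
work and approximate analysis that correlated noise can imitate a
low-dimensional system \cite{fr,hk}, and that measurement noise does
more harm in longer records \cite{rm}. Neighbor statistics of
uncorrelated noise are studied in refs.~\cite{hk,ch}, and a rule of
thumb places its spurious dimension near a multiple of $\ln N$ (see
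\cite{mgc}, and \cite{er} for a similar limit on correlation
dimensions). We know of no earlier limit theorem for the output on noisy
data. Ours needs no decay of correlations, no finite-dimensional phase
space and no genericity assumption.

To define the algorithm, let $s_t$ be the recorded series, with the time
lag as the unit of time. Form the vectors
\[
y_t=(s_{t-d+1},\dots,s_t),\qquad t=1,\dots,N .
\]
Let $y_u$, $u\ne t$, be the vector nearest to $y_t$ in Euclidean
distance, and put $r_t=|y_t-y_u|$ and $\Delta_t=s_{t+1}-s_{u+1}$. The
neighbor is false if $|\Delta_t|>Rr_t$. Let $F_N(d)$ be the fraction of
false neighbors. The reported dimension is
\[
D_N=\min\{d:F_N(d)\le q\}.
\]
The tolerances $R>0$ and $0<q<1$ are fixed. A second test, often added
to this one, is treated later. Limits of random quantities are in
probability as $N\to\infty$, unless stated otherwise.

We assume that
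\begin{equation}
s_t=b_t+\xi_t, \label{model}
\end{equation}
where the signal $b$ is any stationary ergodic process with finite
variance. It may be a series of packet counts with long memory, or an
observable of a deterministic system. The $\xi_t$ are independent of
each other and of $b$. They have finite variance and a common positive
density $f$ such that $\ln f(x)+\Lambda x^2/2$ is convex for some
$\Lambda>0$. Gaussian and logistic noise of any nonzero amplitude
qualify. The noise may be intrinsic, or it may be added to integer
counts to break ties.

Let $h_k$ be the differential entropy of $k$ consecutive samples. The
increments $h_{k+1}-h_k$ decrease to the entropy rate $h$, which is
finite because it is at least the entropy of $\xi_0$. Let $\Delta_\infty$
be the difference of two independent draws from the conditional law of
$s_1$ given the past $(s_t)_{t\le0}$. Define
\begin{equation}
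\sigma^2=\frac{e^{2h}}{2\pi e},\qquad
\Psi(x)=\Pp(|\Delta_\infty|>\sigma x),\qquad
\rho=\rho(d)=\sqrt d\,N^{-1/d}. \label{defs}
\end{equation}
Because of the noise, $\Delta_\infty$ has a density, so $\Psi$ falls
continuously from 1 to 0.

A rough picture explains these quantities. Typical vectors fill a volume
$e^{dh}$. The unit ball in $\mathbb R^d$ has volume
$V_d\sim(2\pi e/d)^{d/2}/\sqrt{\pi d}$, so a ball holding one of the $N$
vectors has radius about $\sigma\rho$. Two neighbors share nearly the
same past, and their next values should differ by $\Delta_\infty$.

Our main result is that this picture is asymptotically exact.
\emph{For every process of the form (\ref{model}) and every $\rho_0>0$,}
\begin{equation}
\max_{d:\ \rho(d)\le\rho_0}\bigl|F_N(d)-\Psi(R\rho(d))\bigr|\to0 ,
\label{main}
\end{equation}
\emph{and}
\begin{equation}
D_N=(1+o(1))\,\frac{2\ln N}{\ln\ln N}. \label{growth}
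\end{equation}
\emph{If the equation $\Psi(R\rho)=q$ has a unique root $\rho_q$, then,
more precisely,}
\begin{equation}
D_N=\frac{2\ln N}{W(2\ln N/\rho_q^2)+o(1)}, \label{lambert}
\end{equation}
\emph{where $W$ is the Lambert function, $W(x)e^{W(x)}=x$.}

The proof has three steps. We first freeze the signal and use the noise
alone to replace the vectors by a Poisson cloud. We then show that this
cloud has the entropy and the predictive law of the true process.
Finally we show that the points selected as neighbors are typical points
of the cloud.

All three steps use one inequality. Call a density $p$ on $\mathbb R^k$
regular if it is the density of a vector with finite second moments plus
$k$ independent noise samples. Mixtures of log-convex functions are
log-convex by H\"older's inequality, so $\ln p(x)+\Lambda|x|^2/2$ is
convex. Hence $g=\nabla\ln p$ exists almost everywhere, and
\begin{equation}
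p(x+w)\ge p(x)\exp\bigl(g(x)\cdot w-\Lambda|w|^2/2\bigr)
\quad\text{for all }w. \label{convex}
\end{equation}
Taking $p=f$ and integrating over $w$ gives $f\le K=\sqrt{\Lambda/2\pi}$.
Thus $p\le K^k$, and the last coordinate has conditional density at most
$K$ given the others. Also $\ln p$ is continuous and $O(1+|x|^2)$.
Let $X$ have density $p$ and law $\mu$. Integrating (\ref{convex}) over
$x$, or over a ball of values of $w$, gives
\begin{equation}
\E e^{g(X)\cdot w}\le e^{\Lambda|w|^2/2},\qquad
\mu(B(x,r))\ge e^{-\Lambda r^2/2}p(x)V_kr^k . \label{ball}
\end{equation}
The first bound implies $\E|g(X)|^2\le\Lambda k$. If $X'$ is also regular
and $\E|X-X'|^2\le k\delta^2$, then $h(X')\le-\E\ln p(X')$,
Eq.~(\ref{convex}) and symmetry give
\begin{equation}
|h(X)-h(X')|\le k\,\omega(\delta),\qquad
\omega(\delta)=\sqrt\Lambda\,\delta+\Lambda\delta^2/2 . \label{cont}
\end{equation}
This is a version of the continuity of entropy found by Polyanskiy and
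Wu \cite{pw}.

For the first step we define the Poisson model of a density $\nu$ on
$\mathbb R^d\times\mathbb R$. Draw $(Y,S)$ from $\nu$ and, independently,
a Poisson process of intensity $N\nu$. Let $(Y',S')$ be the point of the
process with $Y'$ nearest to $Y$. Put $r=|Y-Y'|$ and $\Delta=S-S'$, with
$r=\infty$ and $\Delta=0$ if there is no point. Write $\Phi_\nu$ for
probability in this model. If $\mu$ is the law of $Y$, then
\begin{equation}
\Phi_\nu(r>a\mid Y)=e^{-N\mu(B(Y,a))}. \label{void}
\end{equation}

The condition $\rho(d)\le\rho_0$ means $d\le L$, where
$L\sim2\ln N/\ln\ln N$. In this range $C^d=N^{o(1)}$ for every constant
$C$. Fix $M>0$ and put
\[
r_0=M\rho,\qquad \alpha=K^dV_d(2r_0)^d\le N^{-1+o(1)} .
\]
Condition on $b$. Let $\bar\nu$ be the average over $t$ of the
conditional densities of $z_t=(y_t,s_{t+1})$. For a Borel set
$A\subset[0,r_0]\times\mathbb R$ let $n(A)$ be the number of $t$ with
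$(r_t,\Delta_t)\in A$, and let $\Phi_\nu(A)$ be the probability that
$(r,\Delta)\in A$. We claim that, uniformly in $b$, $A$ and $d\le L$,
\begin{equation}
\E\bigl[\,|n(A)/N-\Phi_{\bar\nu}(A)|\ \big|\ b\,\bigr]
\le N^{-1/2+o(1)} . \label{poisson}
\end{equation}

Given $b$, the vector $z_t$ is independent of the family of all $z_u$
with $|u-t|>d$. The vector $y_t$ has density at most $K^d$. So does
$y_t-y_u$ for $u<t$, even when the windows overlap, because each
coordinate contains a noise sample later than all those in the preceding
coordinates. Either vector therefore falls in a given ball of radius
$2r_0$ with probability at most $\alpha$.

To find the mean of $n(A)$, fix $t$ and discard the $z_u$ with
$0<|u-t|\le d$. This changes the probability that $(r_t,\Delta_t)\in A$
by at most $2d\alpha$. Condition on $z_t$ as well, and let $I_u$ be the
event $|y_u-y_t|\le r_0$. We use the Poisson approximation theorem of
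Arratia, Goldstein and Gordon (Theorem 2 of \cite{agg}, applied to the
cells of finer and finer partitions). It says that the remaining $z_u$
for which $I_u$ occurs differ in total variation from a Poisson process
with the same mean measure by at most an absolute constant times
\[
\sum_{|u-v|\le d}\Pp(I_u)\Pp(I_v)+\sum_{0<|u-v|\le d}\Pp(I_u\cap I_v).
\]
The event $I_u\cap I_v$ requires $|y_u-y_v|\le2r_0$, and $y_t$ is
independent of $(y_u,y_v)$. After averaging over $z_t$, every term is
thus at most $\alpha^2$. The mean measure differs from $N\bar\nu$ on
$B(y_t,r_0)\times\mathbb R$ by mass at most $(2d+1)\alpha$. Averaging
over $t$, the mean of $n(A)/N$ equals
$\Phi_{\bar\nu}(A)+O(d\alpha+dN\alpha^2)$.

To bound the variance, let $k_u$ count the other vectors within $r_0$ of
$y_u$. Three vectors with times $t_1<t_2<t_3$ are pairwise within $2r_0$
with probability at most $\alpha^2$ if $t_3-t_2\ge d$, and at most
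$\alpha$ otherwise. Hence
\[
\sum_u\E(1+k_u)^2\le C(N+dN^2\alpha+N^3\alpha^2)\le N^{1+o(1)} .
\]
Resampling one $\xi_i$ changes at most $d+1$ of the $z_u$. It affects
the contribution of another index $t$ to $n(A)$ only if $y_t$ is within
$r_0$ of the old or new position of one of the corresponding $y_u$. The
Efron--Stein inequality \cite{es} bounds the variance by half the sum
over $i$ of the mean squared changes. This gives
$2(d+1)^2\sum_u\E(1+k_u)^2\le N^{1+o(1)}$ and proves (\ref{poisson}).

The density $\bar\nu$ may be replaced by any sufficiently close one. For
regular $\nu$ and $\nu'$, couple the two points $(Y,S)$ maximally, and
couple the Poisson processes so that the unmatched points have intensity
$N|\nu-\nu'|$. Each unmatched point is within $r_0$ of $Y$ with
probability at most $\alpha$. Therefore
\begin{equation}
|\Phi_\nu(A)-\Phi_{\nu'}(A)|\le(1+N\alpha)\|\nu-\nu'\|_1 . \label{lip}
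\end{equation}

For the second step, extend $b_1,\dots,b_N$ periodically, shift this
sequence by a uniformly random amount, and add fresh noise. Given $b$,
this is a stationary process. We mark its expectations, block densities
and block entropies by hats, and write $p_k$ for the block densities of
$s$. Only $d$ windows are altered by the periodic extension, so
$\|\bar\nu-\hat p_{d+1}\|_1\le2d/N$. By (\ref{lip}),
Eq.~(\ref{poisson}) holds with $\hat p_{d+1}$ in place of $\bar\nu$.

For almost every $b$ and each fixed $k$, the ergodic theorem shows that
the empirical law of the $k$-windows of $b$ converges weakly, together
with its second moments. Hence $\hat\E\varphi\to\E\varphi$ for every
continuous function $\varphi=O(1+|x|^2)$ of $k$ samples. Also
$\hat p_k\to p_k$ pointwise, and so in $L^1$, and $\hat h_k\to h_k$ by
(\ref{cont}). We need similar statements for growing windows.

Put $\epsilon_k=h_{k+1}-h_k-h$, so that $\epsilon_k\to0$. Let $Q$ be the
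density on $\mathbb R^d$ of the stationary Markov chain of order $k$
whose $(k+1)$-blocks have density $p_{k+1}$. Up to one boundary term,
$-\ln Q$ is a sum of $d-k$ shifts of $\varphi=-\ln(p_{k+1}/p_k)$, and
$\E\varphi=h+\epsilon_k$. Let $\varphi_m$ be the average of $m$
consecutive shifts. Splitting the sum into groups of $m$ and using
stationarity, we get, along any sequence $d\to\infty$,
\[
\limsup\hat\E\,|{-d^{-1}}\ln Q(y_0)-h-\epsilon_k|
\le\E|\varphi_m-h-\epsilon_k| .
\]
The process $s$ is ergodic, so the right side tends to zero as
$m\to\infty$. Moreover
$\hat\E[\ln(Q/\hat p_d)]_+\le\hat\E[Q/\hat p_d]=1$. Letting $k\to\infty$
gives, for almost every $b$ and every sequence $d\to\infty$,
\begin{equation}
\hat\E\bigl[-d^{-1}\ln\hat p_d(y_0)-h\bigr]_+\to0 . \label{upper}
\end{equation}

The opposite bound adapts the idea of Ornstein and Weiss \cite{ow} that a
smaller empirical entropy would compress the record too well. Round each
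$b_t$ to a value $b'_t$ in a set of $J$ numbers, with
$\E(b_t-b'_t)^2\le\delta^2$, and put $s'=b'+\xi$. Let $T$ list the
frequencies of all words of length $2L$ in the cyclic sequence
$b'_1,\dots,b'_N$. Its entropy is at most $J^{2L}\ln(N+1)=o(N)$. By
(\ref{cont}),
\[
h(s'_1,\dots,s'_N\mid T)\ge N(h-\omega(\delta))-o(N).
\]
By the chain rule, the entropy given $T$ of a cyclic window of
$s'_1,\dots,s'_N$ is at least the sum of
$h(s'_i\mid s'_1,\dots,s'_{i-1},T)$ over its indices $i$. Each index lies
in $2L$ windows of length $2L$. By concavity of entropy, a uniformly
chosen window therefore has entropy at least
$2L(h-\omega(\delta)-o(1))$ given $T$. Its law given $T$ equals its law
given $b$. Undoing the rounding by (\ref{cont}) yields
\[
\E\,\hat h_{2L}/2L\ge h-2\omega(\delta)-o(1).
\]
On the other hand, $[\hat h_{2L}/2L-h]_+\to0$ almost surely by
(\ref{upper}). It also tends to zero in mean, since the bound
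$\hat h_{2L}/2L\le\frac12\ln(2\pi e\,\hat\E s_0^2)$ makes it uniformly
integrable. As $\delta$ is arbitrary, $\hat h_{2L}/2L\to h$ in
probability.

To prove (\ref{main}) we may now pass to a subsequence of $N$ on which
this limit holds almost surely, and fix a typical $b$. Block entropies
are concave in the block length, so
$\hat h_d/d\ge\hat h_{2d}/2d\ge\hat h_{2L}/2L$ for $d\le L$, and
\[
(\hat h_{2d}-\hat h_d)/d\le\hat h_{d+1}-\hat h_d\le\hat h_d/d .
\]
With (\ref{upper}) this gives, for every sequence $d\to\infty$ with
$d\le L$,
\begin{equation}
\hat\E\,|d^{-1}\ln\hat p_d(y_0)+h|\to0,\qquad
\hat h_{d+1}-\hat h_d\to h . \label{aep}
\end{equation}

The second limit controls prediction. Fix a real $\lambda$. Let $m_k$ and
$\hat m_k$ be the conditional means of $e^{i\lambda s_1}$ given the $k$
preceding samples, for the true and the periodic process. The function
$m_k$ is continuous, because $f$ is bounded, positive and continuous. We
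regard it as a function of the last $k$ coordinates of $y_0$. In the
periodic process, the mutual information between $s_1$ and $y_0$, given
those coordinates, is
$(\hat h_{k+1}-\hat h_k)-(\hat h_{d+1}-\hat h_d)\to\epsilon_k$. Pinsker's
inequality and the bound
$\hat\E|\hat m_k-m_k|\le2\|\hat p_{k+1}-p_{k+1}\|_1$ then give
\begin{equation}
\limsup\hat\E\,|\hat m_d(y_0)-m_k(y_0)|\le\sqrt{2\epsilon_k}.
\label{predict}
\end{equation}

The third step is needed because in high dimension a few exceptional
points, called hubs \cite{hubs}, can be the neighbors of many others.
Equation (\ref{predict}) says nothing about such points. Consider the
Poisson model of a regular density, and let $Y$ have density $p$ and law
$\mu$. Put $\theta=(Y-Y')/r$. Let $\Pi$ be the product of $\mu$ and the
uniform probability $d\theta$ on the unit sphere. We claim that, for
every $r_1>0$ and every Borel set $U$,
\begin{equation}
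\Phi\bigl(r\le r_1,\ (Y',\theta)\in U\bigr)\le C\,\Pi(U)^{1/4},
\label{hub}
\end{equation}
where $C$ depends only on $\Lambda$ and $r_1$, and not on $d$ or $N$.

Indeed, $(Y,Y')$ has density $Np(x)p(y)e^{-N\mu(B(x,r))}$, where
$x=y+r\theta$. Put $u=NV_dr^d$. Then $N\,dx=du\,d\theta$ at fixed $y$,
and likewise for $dy$ at fixed $x$. For $r\le r_1$ the exponential factor
is at most $e^{-cp(x)u}$ by (\ref{ball}), with $c=e^{-\Lambda r_1^2/2}$.
For $\tau\ge1$, the region where $p(y)<p(x)/\tau$ therefore has
probability at most
\[
\int p(x)\,dx\int_0^\infty\frac{p(x)}{\tau}e^{-cp(x)u}\,du
=\frac1{c\tau}.
\]
In the remaining region Eq.~(\ref{convex}) gives
\[
c\,p(y)e^{-r_1|g(y)\cdot\theta|}\le p(x)\le\tau p(y).
\]
Integrating over $u$, this region contributes at most
$\tau c^{-2}e^{r_1|g(y)\cdot\theta|}$ to the density of $(Y',\theta)$
relative to $\Pi$. By (\ref{ball}),
$\int e^{2r_1|g\cdot\theta|}d\Pi\le2e^{2\Lambda r_1^2}$. The
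Cauchy--Schwarz inequality bounds the left side of (\ref{hub}) by
$1/(c\tau)+C\tau\,\Pi(U)^{1/2}$. Optimizing over $\tau$ proves the claim.

We now combine the three steps, writing $\Phi$ for the Poisson model of
$\hat p_{d+1}$. Suppose first that $d\to\infty$ with $d\le L$, and fix
$a>0$. The ratio of $\mu(B(Y,a\rho))$ to $\hat p_d(Y)V_d(a\rho)^d$ is
bounded below by a positive constant, by (\ref{ball}). It has mean 1, so
it is also bounded above in probability. By (\ref{aep}) and the formula
for $V_d$,
\[
d^{-1}\ln[N\mu(B(Y,a\rho))]\to\ln(a/\sigma).
\]
Equation (\ref{void}) now shows that $r/\rho\to\sigma$.

Apply (\ref{hub}) with $r_1=2\sigma\rho_0$. The last $k$ coordinates of
$\theta$ tend to zero under $\Pi$, and hence under $\Phi$. The last $k$
coordinates of $Y$ are tight and $m_k$ is continuous, so
$m_k(Y')-m_k(Y)\to0$. By (\ref{predict}) and (\ref{hub}), for $\eta>0$,
\[
\limsup\Phi\bigl(|\hat m_d(Y')-m_k(Y')|>\eta\bigr)
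\le C(\sqrt{2\epsilon_k}/\eta)^{1/4}.
\]
Given $Y$ and $Y'$, the values $S$ and $S'$ are independent draws from
the corresponding conditional laws. Letting $N\to\infty$ and then
$k\to\infty$, and using martingale convergence, we obtain
\[
\E_\Phi e^{i\lambda\Delta}
=\E_\Phi\,\hat m_d(Y)\overline{\hat m_d(Y')}+o(1)
\to\lim_{k\to\infty}\E|m_k|^2=\E e^{i\lambda\Delta_\infty}.
\]
Thus, in distribution,
\begin{equation}
(r/\rho,\Delta)\to(\sigma,\Delta_\infty). \label{joint}
\end{equation}
Since $\Psi$ is continuous, $\Phi(|\Delta|>Rr)-\Psi(R\rho)\to0$.

Suppose instead that $d$ is fixed, so that $\rho\to0$. As $Y$ is tight,
$\hat p_d(Y)$ is bounded away from zero in probability. Equations
(\ref{ball}) and (\ref{void}) show that $r/\rho$ is tight, so $r\to0$.
The conditional density of $S$ is at most $K$, and hence
$\Phi(|\Delta|>Rr)\to1=\Psi(0)$.

Every sequence of dimensions $d\le L$ has a subsequence of one of these
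two kinds. So both the convergence and the tightness of $r/\rho$ are
uniform in $d$. Apply (\ref{poisson}) to the sets $\{r\le r_0\}$ and
$\{r\le r_0,\ |\Delta|>Rr\}$, and sum the errors over $d$. With
probability tending to one,
\begin{equation}
|F_N(d)-\Phi(|\Delta|>Rr)|\le\Phi(r>M\rho)+N^{-1/3}
\quad\text{for all }d\le L. \label{assemble}
\end{equation}
Letting $N\to\infty$ and then $M\to\infty$ proves (\ref{main}).

To locate $D_N$, take $0<\rho_-<\rho_+$ with
$\Psi(R\rho_-)>q>\Psi(R\rho_+)$. The function $\rho(d)$ is increasing,
and $\rho(d+1)/\rho(d)\to1$ where $\rho$ is of order one. By
(\ref{main}), $\rho_-<\rho(D_N)\le\rho_++o(1)$ with probability tending
to one. The definition of $\rho$ is equivalent to
$d=2\ln N/W(2\ln N/\rho^2)$. Since $W(x)\sim\ln x$ and $0<xW'(x)<1$,
Eqs.~(\ref{growth}) and (\ref{lambert}) follow.

The second test mentioned earlier is meant to guard against noise. In
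the form used in \cite{sp}, it also declares a neighbor false when
$|\Delta_t|$ exceeds $R'$ sample standard deviations. Equation
(\ref{poisson}) holds for any Borel set, and the sample variance tends to
$v=\operatorname{Var}s_0$. The same argument therefore gives
(\ref{main}) with the curve $\Psi(\min\{R\rho,R'\sqrt v/\sigma\})$. If
$\Psi(R'\sqrt v/\sigma)<q$, the safeguard fails, and (\ref{growth}) and
(\ref{lambert}) remain valid.

We turn to the dependence on the network. The leading term
(\ref{growth}) is the same for all signals. If $s$ is Gaussian, then
$\sigma^2$ is its one-step prediction variance and $\Delta_\infty$ is
normal with variance $2\sigma^2$. The spectrum cancels from the whole
curve:
\begin{equation}
F_N(d)=\erfc\bigl(\tfrac12R\sqrt d\,N^{-1/d}\bigr)+o(1). \label{erfc}
\end{equation}
With $R'=2$ and $q=0.01$, for example, the second test fails whenever
$v\ge3.4\,\sigma^2$.

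In the Gaussian case we can find the integer $D_N$ itself. Let $\Sigma_d$
be the covariance matrix of $d$ samples. Put
\[
\Gamma_d=\ln\frac{\det\Sigma_d}{\sigma^{2d}},\qquad
\rho_q=\frac{2\erfc^{-1}(q)}{R},\qquad
d_*=\frac{2\ln N}{W(2\ln N/\rho_q^2)} .
\]
\emph{Let $s$ be a stationary Gaussian process whose spectral density is
bounded away from zero and whose covariance at lag $j$ is $O(j^{-a})$
for some $a>0$. If $\Gamma_d/\ln d\to\kappa<\infty$, then}
\begin{equation}
D_N=\lceil d_*-1-\kappa+o(1)\rceil . \label{sharp}
\end{equation}

These conditions cover the standard Gaussian models of traffic. Measured
traffic has long memory \cite{ltww}, and the rescaled sum of many
heavy-tailed on-off sources tends to fractional Gaussian noise
\cite{tws}. That process, and the stationary invertible ARMA and
long-memory ARFIMA processes, have spectral densities
\begin{equation}
|2\sin(\lambda/2)|^{1-2H}G(\lambda),\qquad \tfrac12\le H<1,
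\label{spectrum}
\end{equation}
with $G$ positive, periodic and twice continuously differentiable. The
covariances of such a process are $O(j^{2H-2})$. Widom's theorem
\cite{widom} gives $\det\Sigma_d\sim C\sigma^{2d}d^{(H-1/2)^2}$ with
$C>0$, so that $\kappa=(H-\frac12)^2<\frac14$. The number $d_*$ depends
only on $N$, $R$ and $q$. \emph{Hence any two Gaussian flows with spectra
(\ref{spectrum}), analyzed with the same $N$, $R$ and $q$, receive
dimensions that differ by at most one, with probability tending to one.}

To prove (\ref{sharp}), normalize $s$ to have mean zero and $\sigma=1$.
Choose $\eta>0$ with $\Sigma_d\ge2\eta^2I$ for all $d$. Then $s$ has the
form (\ref{model}), with Gaussian noise of variance $\eta^2$ and an
ergodic Gaussian signal whose covariance matrices are at least
$\eta^2I$. By (\ref{main}) it suffices to consider
$\rho_q/2\le\rho\le2\rho_q$. There $d/d_*\to1$ uniformly, and the
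derivative of $\ln\rho(d)$ is
$1/(2d)+\ln N/d^2\sim\ln d_*/(2d_*)$. We must therefore find $F_N(d)$
with an error $o(\ln d/d)$.

First we replace $\bar\nu$ by $p_{d+1}$. For fixed $z$, the value
$\bar\nu(z)$ is an average of $N$ functions of windows of $b$. Each has
mean $p_{d+1}(z)$ and variance at most $K^{d+1}p_{d+1}(z)$. The
correlation between functions of two jointly Gaussian vectors is at most
the largest correlation between linear functions of them \cite{kr}. For
windows more than $\sqrt N$ apart this is $O(dN^{-a/2})$, and the other
pairs form a fraction $O(N^{-1/2})$. Since
$\int\sqrt{p_{d+1}}\le C^d$, we get
$\E\|\bar\nu-p_{d+1}\|_1\le N^{-\gamma}$ for large $N$ and some
$0<\gamma<1/2$. By (\ref{poisson}) and (\ref{lip}),
Eq.~(\ref{assemble}) holds for the Poisson model $\Phi$ of $p_{d+1}$,
with $N^{-\gamma/2}$ in place of $N^{-1/3}$. We take $M=2$.

Let $\chi=Y\cdot\Sigma_d^{-1}Y$. This is a chi-square variable with $d$
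degrees of freedom, and it exceeds $2d$ with probability exponentially
small in $d$. For $\chi\le2d$ the vector $g=-\Sigma_d^{-1}Y$ satisfies
$|g|^2=O(d)$, and
\[
p_d(Y+w)/p_d(Y)=\exp(g\cdot w-w\cdot\Sigma_d^{-1}w/2).
\]
The mean of $e^{g\cdot w}$ over the sphere $|w|=x$ lies between 1 and
$e^{|g|^2x^2/(2d)}$. Thus $\mu(B(Y,x))=p_d(Y)V_dx^de^{O(1)}$ for
$x\le2\rho$. By Stirling's formula,
\begin{equation}
\ln[N\mu(B(Y,x))]=d(\ln x-\ell)-\frac{\chi-d}{2}+O(1),\qquad
\ell=\ln\rho+\frac{\Gamma_d+\ln d}{2d}. \label{mass}
\end{equation}
At $x=2\rho$ the right side is at least $d(\ln2-\frac12)-O(\ln d)$. By
(\ref{void}), the event $\Omega=\{\chi\le2d,\ r\le2\rho\}$ fails with
probability exponentially small in $d$. Equation (\ref{void}) also shows
that $\zeta=N\mu(B(Y,r))$ is a unit exponential variable cut off at $N$.
On $\Omega$, Eq.~(\ref{mass}) gives
\[
\ln r-\ell=\frac{\chi-d}{2d}+O\Bigl(\frac{1+|\ln\zeta|}{d}\Bigr).
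\]
So both the mean and the mean square of $(\ln r-\ell)1_\Omega$ are
$O(1/d)$.

Let $\phi$ be the coefficient vector of the best predictor from $d$
samples, and $\sigma_d^2$ its error variance. Then $|\phi|=O(1)$, because
$2\eta^2(1+|\phi|^2)\le\sigma_d^2\le v$. The numbers $\ln\sigma_j^2$
decrease to zero and $\Gamma_d=\sum_{j<d}\ln\sigma_j^2$. Hence
\[
0\le\ln\sigma_d^2\le\frac2d(\Gamma_d-\Gamma_{\lfloor d/2\rfloor})
=o(\ln d/d).
\]
With $w=Y'-Y$ we have $\Delta=-\phi\cdot w+\sqrt2\,\sigma_dZ$, where $Z$
is standard normal and independent of $(Y,Y')$. On $\Omega$, given $Y$
and $r$, the vector $w$ has density at most $Ce^{g\cdot w}$ relative to
the uniform law on its sphere. Under that uniform law
$(\phi\cdot w)^4$ has mean $O(d^{-2})$ and $e^{2g\cdot w}$ has bounded
mean. By the Cauchy--Schwarz inequality, the conditional mean of
$(\phi\cdot w)^2$ is $O(1/d)$.

The conditional probability of $|\Delta|>Rr$ is an even function of
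$\phi\cdot w$ with bounded second derivative. Dropping $\phi\cdot w$
therefore costs $O(1/d)$, and leaves $\psi(\ln r-\ln\sigma_d)$, where
$\psi(x)=\erfc(Re^x/2)$. The first two derivatives of $\psi$ are
bounded, so Taylor's formula gives, uniformly in our range,
\[
F_N(d)=\psi(\ell)+o(\ln d/d).
\]
Finally $\psi(\ln\rho_q)=q$, $\psi'<0$, and
\[
\ell-\ln\rho_q=\frac{\ln d_*}{2d_*}
\bigl[(d-d_*)(1+o(1))+1+\kappa+o(1)\bigr].
\]
Fix $\varepsilon>0$. With probability tending to one, $F_N(d)>q$ for all
$d\le d_*-1-\kappa-\varepsilon$, and $F_N(d)<q$ at
$d=\lceil d_*-1-\kappa+\varepsilon\rceil$. This proves (\ref{sharp}).

It remains to ask whether a finite dimension is recovered from integer
counts with no noise added. Neighbors may now tie, and we let each $t$
contribute to $F_N$ the proportion of its nearest neighbors that are
false. \emph{Let $s$ be stationary and ergodic, with finitely many
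integer values and Shannon entropy rate $h>0$. If
$q<\Pp(\Delta_\infty\ne0)$, then}
\begin{equation}
D_N=(1+o(1))\,\frac{\ln N}{h}. \label{counts}
\end{equation}
This case is simpler, and it follows from classical results on entropy
and recurrence.

For the lower bound put $d_j=\lfloor(1-j\varepsilon)\ln N/h\rfloor$ for
$j=1,2$. Let hats refer to the randomly shifted periodic extension of
$s_1,\dots,s_N$. The entropy estimation theorem \cite{ow,shields} states
that the empirical entropy per symbol of $d$-blocks tends to $h$ if
$d\to\infty$ and $d\le\ln N/h$. The $O(d)$ windows changed by the
periodic extension do not affect this. By concavity,
\[
\hat h_{d_2+1}-\hat h_{d_2}\ge
\frac{\hat h_{d_1}-\hat h_{d_2}}{d_1-d_2}\to h .
\]
Put $\beta(d)=1-\hat\E\sum_i\hat\Pp(s_1=i\mid y_0)^2$. Pinsker's
inequality, used as in (\ref{predict}), gives
$\liminf\beta(d_2)\ge\Pp(\Delta_\infty\ne0)$. By Jensen's inequality
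$\beta(d)\ge\beta(d_2)$ for $d\le d_2$. A word that occurs $n\ge2$ times,
followed $n_i$ times by the value $i$, contributes
\[
\sum_i\frac{n_i(n-n_i)}{n-1}\ge n\Bigl(1-\sum_i\frac{n_i^2}{n^2}\Bigr)
\]
to $NF_N(d)$. The right side vanishes for $n=1$. Summing over words gives
$F_N(d)\ge\beta(d)-O(d/N)$. So $D_N>d_2$ with probability tending to one.

For the upper bound we use the recurrence argument of Kontoyiannis
\cite{kon}. Take $d=\lceil(1+\varepsilon)\ln N/h\rceil$. As $\Delta_t$ is
bounded, a false neighbor $y_u$ differs from $y_t$ in at most a fixed
number $k$ of places. Suppose $u<t$, and condition on
$(s_j)_{j\le t-d}$. The lag $t-u$ and the list of differences then
determine $y_t$, even if the windows overlap. This leaves at most
$N(Cd)^k$ possible words. By the ergodic theorem for
$-\ln\Pp(s_0\mid s_{-1},s_{-2},\dots)$, the conditional probability of
the observed word $y_t$ is at most $e^{-dh(1-\delta)}$, except on an
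event of probability $o(1)$. An earlier false neighbor thus has
probability at most
\[
o(1)+N(Cd)^ke^{-dh(1-\delta)} .
\]
This tends to zero when $(1+\varepsilon)(1-\delta)>1$. Time reversal
preserves $h$ and covers $u>t$. Hence $\E F_N(d)\to0$, which proves
(\ref{counts}).

Some limits of these results should be kept in mind. They concern the
standard FNN rule, whereas the counting procedure of ref.~\cite{gj} is
not specified in full. We have not reanalyzed those data and do not
derive the particular number 10--12. The process is held fixed as $N$
grows, and convergence is slow. A short record of a low-dimensional
system with very weak noise may still be analyzed correctly.

We conclude that agreement of FNN dimensions between header fields and
between networks, even to within one unit, is not evidence of a common
finite-dimensional dynamics. By (\ref{sharp}), equally long records of
Gaussian traffic show exactly this agreement. Yet their blocks of every
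length have a density, so no fixed number of parameters describes them
smoothly. The two explanations can be told apart by lengthening the
record. The output stays bounded for the deterministic systems of
ref.~\cite{sp}, while for noisy signals and random counts it grows
according to (\ref{growth}) and (\ref{counts}).

\end{document}
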